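\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Si}{\mathfrak S}
\newcommand{\Sc}{\mathscr S}
\newcommand{\Col}{\mathscr C}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title[Weyl module extensions]{Extensions in all degrees from an arbitrary Weyl module to the highest one in a block}
\author{Claude}
\date{Autonomous unpublished manuscript}

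\begin{abstract}
For the complex $q$-Schur algebra at a root of unity, we compute every extension group from an arbitrary Weyl module to the Weyl module labelled by the most dominant partition in a block. These groups either all vanish or have the Poincar\'e polynomial of a shifted exterior algebra, with degrees that can be read from the abacus. In characteristic zero this extends to all degrees the theorem of James on homomorphisms to the trivial module, and that of Loubert for a family of hooks. As applications we find the cohomology of the Dunkl--de Rham complex of a symmetric group, and the cohomology of all Specht modules for $\Si_d$ in characteristic $p$, for $d<p^2$, in degrees up to $2p-4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q\in\C$ be a primitive $e$th root of unity, $e\ge2$, and let $H_d$ and $\Sc_d$ be the corresponding Hecke algebra of $\Si_d$ and $q$-Schur algebra. Each partition $\mu$ of $d$ labels a Weyl module $\De(\mu)$ for $\Sc_d$, which the Schur functor takes to the Specht module $S^\mu$ for $H_d$. Our Specht modules are those of \cite{Lo}, dual to those of \cite{J}. By \cite{HN},
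\begin{equation}\label{EHN}
\Ext^i_{H_d}(S^\mu,S^\la)\cong\Ext^i_{\Sc_d}(\De(\mu),\De(\la))\qquad(e\ge4,\ 0\le i\le e-3).
\end{equation}

One would like to know these groups for a fixed $\la$ and all $\mu$. For $i=0$, James \cite[Theorem 24.4]{J} treated $\la=(d)$ for symmetric groups, and Loubert \cite{Lo} treated all hooks over any field with $e\ge3$. See \cite{Hu,FH} for $e=2$ and for type C. For $i=1$ and $\la=(d)$, the symmetric group case is due to Donkin and Geranios \cite{DG}. To our knowledge, answers in all degrees have required $\mu$ to be of a special shape as well, as in \cite{P,RV}. In this paper we compute the right side of \eqref{EHN} for all $i$ and all $\mu$, when $\la$ is the most dominant partition in its block. This covers $\la=(d)$ for every $d$, and the hooks $(d-k,1^k)$ with $k<e$ and $e\nmid d$.

The answer is given in terms of the set $B(\mu)=\{\mu_l-l\mid l\ge1\}$. Let $\rho$ be an $e$-core, let $t=\max B(\rho)$, and let $\la=\rho+(we)$ be a partition of $d$. The most dominant partitions of blocks are exactly those of this form. Call a partition $\mu$ of $d$ \emph{admissible} if
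\[
B(\mu)=\bigl(B(\rho)\setminus\{h_0,\dots,h_m\}\bigr)\cup\{p_0,\dots,p_m\},
\]
where $h_0=t,h_1,\dots,h_m\in B(\rho)$ are distinct modulo $e$, each $p_r$ is congruent to $h_r$ modulo $e$, and $p_0\ge t$ and $p_1,\dots,p_m\notin B(\rho)$. For admissible $\mu$ put
\begin{gather*}
M=\bigcup_{r=0}^m\{x\in h_r+e\Z\mid h_r\le x<p_r\},\qquad M^-=(M\cap B(\rho))\setminus\{t\},\\
b(x)=\#\{y\in B(\rho)\mid x<y<x+e\},\qquad n(x)=\#\{y\in M\mid x-e<y<x\}.
\end{gather*}
Finally, define $a_r=n(h_r)=\#\{s\mid h_s<h_r<p_s\}$, and
\[
k(\mu)=|M^-|,\qquad
i(\mu)=\sum_{x\in M\setminus M^-}\bigl(b(x)+n(x)\bigr)+\sum_{x\in M^-}\bigl(b(x)-n(x)-1\bigr).
\]
A subscript $j$ on an extension group denotes the component of degree $j$ for the Koszul grading, see \S\ref{SSFock}.

\vspace{2mm}
\noindent{\bf Main Theorem.}
{\em Let $\la=\rho+(we)$ and let $\mu$ be any partition of $d=|\la|$. If $\mu$ is not admissible, then $\Ext^i_{\Sc_d}(\De(\mu),\De(\la))=0$ for all $i$. If $\mu$ is admissible, then
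\[
\sum_{i,j}\dim\Ext^i_{\Sc_d}(\De(\mu),\De(\la))_j\,z^iv^j
=z^{i(\mu)}v^{k(\mu)-i(\mu)}\prod_{r=1}^m\bigl(1+z^{2a_r+1}v^{-2a_r-2}\bigr).
\]}

For $\la=(d)$ and $v=1$ the right side is $z^{i(\mu)}(1+z)(1+z^3)\cdots(1+z^{2m-1})$. This determines the whole cohomology of the Dunkl--de Rham complex of $\Si_d$ (Corollary~\ref{CDunkl}), whose degree zero part is Dunkl's classification of singular polynomials \cite{Du}. In characteristic $p$ the formula is always a lower bound, and we show that it is exact for $\la=(d)$ and $d<p^2$ (Theorem~\ref{TCharp}). We do not determine the groups for larger $d$ in characteristic $p$, nor for the remaining hooks.

The composition series of $\De(\la)$ shows that the formula is an upper bound, and the difficulty is to prove that all the connecting maps vanish. Neither parity nor the grading rules them out. We pass to the Koszul dual category of \cite{SVV}, where standard modules can be deformed in $m$ directions. A little commutative algebra then forces the deformed complex to be a Koszul complex. The use of deformations of Koszul duals is inspired by \cite{BLPPW}, and the commutative algebra is of the kind used for almost free torus actions in \cite{AP}.

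Section 2 contains the combinatorics and the commutative algebra that we need. In Section 3 we recall the Fock space and Koszul duality. Section 4 describes the graded composition factors of $\De(\la)$ and their extensions with Weyl modules. The Main Theorem is proved in Section 5, and Section 6 gives examples and applications.

\section{Preliminaries}

\subsection{The abacus}
The elements of $B(\mu)$ are called \emph{beads}, and the cosets of $e\Z$ in $\Z$ are called \emph{runners}. A \emph{move at $x$} takes a bead from $x$ to the vacant position $x+e$, which adds a rim $e$-hook to the partition. Its \emph{spin} is the number of beads strictly between $x$ and $x+e$. The spin of a sequence of moves is the sum of their spins.

On each runner, the beads of an $e$-core $\rho$ occupy all positions up to some point. We call the runner containing $t=\max B(\rho)$ the \emph{leading} runner. A partition $\mu$ has core $\rho$ and weight $w$ if it is obtained from $\rho$ by $w$ moves, and these partitions label a block of $\Sc_d$. The beads of $\mu$ on a runner $r$ encode a partition $\mu^{(r)}$, its \emph{component} on $r$, and a move adds one node to a component.

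Thus $\mu$ is admissible if and only if it lies in the block of $\rho+(we)$, its leading component has at most one row, and every other component is empty or a hook. In that case $\mu$ is obtained from $\rho$ by one move at each element of $M$. The moves in $M^-$ add the first columns of the $m$ nonempty non-leading components, and the move at $h_r$, for $r\geq 1$, adds the last node of such a column.

\begin{Lemma}\label{LSpin}
Let $\mu$ be admissible and $D\subseteq M$. Suppose that $\mu$ can be obtained from $\rho$ by making the moves in $D$ in decreasing order, and then those in $M\setminus D$ in increasing order. The spin of this sequence is
\[
\sum_{x\in M}b(x)+\sum_{x\in M\setminus D}n(x)-\sum_{x\in D}n(x).
\]
\end{Lemma}

\begin{proof}
A position $y$ gains a bead through the move at $y-e$ and loses one through the move at $y$. So the spin of the move at $x$ is $b(x)$, plus the number of earlier moves strictly between $x-e$ and $x$, minus the number of earlier moves strictly between $x$ and $x+e$. Hence a pair $y<x<y+e$ in $M$ contributes $1$ if $y$ comes first, and $-1$ if $x$ comes first. The latter happens exactly when $x\in D$.
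\end{proof}

\subsection{Complexes with cohomology of finite length}

\begin{Lemma}\label{LKoszul}
Let $R$ be the local ring of $\C^m$ at the origin, and let $C$ be a bounded complex of free $R$-modules of finite rank whose cohomology has finite length. Put $c_k=\dim H^k(C\otimes_R\C)$. Suppose that the $c_k$ are not all zero, and that for some $k_0$ we have $c_{k_0-s}\le\binom ms$ for all $s\in\Z$. Then equality holds for all $s$.
\end{Lemma}

\begin{proof}
After removing contractible summands, $C$ is minimal and $C^k$ has rank $c_k$. In particular it lies in degrees $k_0-m,\dots,k_0$. Since $R$ has depth $m$, the acyclicity lemma \cite[Lemme 1.8]{PS} shows that $C$ has cohomology only in degree $k_0$. So $C$ is a minimal free resolution of $H^{k_0}(C)$, and this module is nonzero because $C\ne0$. As $c_{k_0}\le1$ and $c_{k_0-1}\le m$, the module is $R/I$ for a proper ideal $I$ of finite colength with at most $m$ generators. Such an ideal is generated by a regular sequence of length $m$. The minimal resolution of $R/I$ is therefore a Koszul complex, with ranks $\binom ms$.
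\end{proof}

\section{$q$-Schur algebras and Koszul duality}

\subsection{Weyl modules and the Fock space}\label{SSFock}
We write $L(\mu)$ for the simple head of $\De(\mu)$, and $\nabla(\mu)$ for the dual Weyl module; see \cite{Do}. The basic algebra of $\Sc_d$ is standard Koszul \cite{SVV}. We grade $\De(\mu)$ so that its head is in degree $0$, and write $L(\nu)\langle k\rangle$ for a copy of $L(\nu)$ in degree $k$. Since Weyl modules have linear projective resolutions,
\begin{equation}\label{ELinear}
\Ext^i(\De(\mu),L(\nu)\langle k\rangle)_j=0\quad\text{unless } i+j=k.
\end{equation}

The \emph{Fock space} is the free $\Z[v,v^{-1}]$-module with a basis $\ket\mu$ indexed by all partitions. It has a bar involution, and $G(\nu)$ denotes the unique bar-invariant vector in $\ket\nu+\sum_\mu v\Z[v]\ket\mu$. This is the vector $G^-(\nu)$ of \cite{LT}, whose parameter is our $v^{-1}$. By \cite{VV,LT} its coefficients are parabolic Kazhdan--Lusztig polynomials. In particular, the powers of $v$ in any one coefficient all have the same parity. By \cite{SVV}, see also \cite{Ko},
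\begin{align}
G(\nu)&=\sum_{\mu,i}\dim\Ext^i(\De(\mu),L(\nu))\,(-v)^i\ket\mu,\label{EG}\\
\ket\la&=\sum_{\nu,k}[\De(\la):L(\nu)\langle k\rangle]\,v^kG(\nu).\label{EDec}
\end{align}

For $l\ge0$ define
\[
V_l\ket\ka=\sum(-v)^{\mathrm{spin}}\ket\mu,
\]
where the sum is over all sequences of $l$ moves at strictly increasing positions that start from $\ka$, and $\mu$ is the result of the sequence. This is the operator adding horizontal ribbon strips \cite{LT}, in the form given in \cite{La}. A partition $\mu$ occurs if and only if it is obtained by adding a horizontal strip to each component of $\ka$, with $l$ nodes in all, and the sequence is then unique. We use two facts from \cite{LT}.
\begin{enumerate}
\item The operators $V_l$ commute with the divided powers $f_i^{(c)}$ of the Chevalley generators, and both commute with the bar involution.
\item If we put $v=1$ and identify $\ket\mu$ with the Schur function $s_\mu=\ch\De(\mu)$, then $V_l$ is multiplication by $s_{(l)}(x_1^e,x_2^e,\dots)$.
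\end{enumerate}

\subsection{The dual category}
Fix a block of $\Sc_d$ and a large integer $N$. For $\mu$ in the block, let $n_r>0$ be the number of $\mu_1-1,\dots,\mu_N-N$ that are congruent to $r$ modulo $e$, for $0\le r<e$. These numbers do not depend on $\mu$.

Let $\mathfrak g$ be the affine Kac--Moody algebra of type $A^{(1)}_{N-1}$, with Weyl group $W$, Weyl vector $\hat\rho$ and null root $\delta$. Divide $\{1,\dots,N\}$ into consecutive intervals $I_0,\dots,I_{e-1}$ of sizes $n_0,\dots,n_{e-1}$. Let $\mathfrak p=\mathfrak l\oplus\mathfrak n$ be the standard parabolic subalgebra such that the roots of $\mathfrak l$ are the $\epsilon_x-\epsilon_y$ with $x\neq y$ in the same interval. Write $V(\La)$ for the finite-dimensional simple $\mathfrak l$-module of highest weight $\La$, and $M(\La)\in\cO^{\mathfrak p}$ for the parabolic Verma module. An element $\beta$ of the root lattice is, modulo $\delta$, a vector in $\Z^N$ with sum zero. Let $\beta[r]$ be the sum of its coordinates in $I_r$.

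For $\la,\mu$ in the block, put
\[
E^k(\mu,\la)=\bigoplus_{i+j=k}\Ext^i_{\Sc_d}(\De(\mu),\De(\la))_j.
\]
The next statement is the form in which we need the main theorem of \cite{SVV}.

\begin{Proposition}\label{PDual}
There are integral weights $\La_\mu$, one for each $\mu$ in the block, lying in one dot orbit of $W$ and with $\La_\mu+\hat\rho$ of positive level, such that:
\begin{enumerate}
\item $E^k(\mu,\la)\cong\Ext^k_{\cO^{\mathfrak p}}(M(\La_\la),M(\La_\mu))$ for all $k$;
\item $(\La_\mu-\La_\la)[r]=c\,(|\mu^{(r)}|-|\la^{(r)}|)$ for all $r$, where $c\ne0$ is a constant.
\end{enumerate}
\end{Proposition}

\begin{proof}
For proper sets $J,K$ of simple reflections, let $\cO^J_{K,\pm}$ be an integral block of parabolic type $J$ and singular type $K$, of positive or negative shifted level. Its standard modules are indexed by those double cosets $W_JxW_K$ on which $W_J\times W_K$ acts freely. The main theorem of \cite{SVV} says that the finite truncations of $\cO^J_{K,-}$ are standard Koszul, and that their Koszul duals are the corresponding truncations of $\cO^K_{J,+}$, the labels being matched by inverting double cosets. Truncation does not change extension groups between standard modules.

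Koszul duality gives an anti-equivalence of graded bounded derived categories. It takes standard modules to standard modules, and it turns the grading shift into a combined grading and homological shift \cite{ADL,MOS}. It therefore identifies the sum over $i+j=k$ of the groups $\Ext^i(-,-)_j$ between two standard modules with the group $\Ext^k$ between their duals, in the opposite order.

By the Kazhdan--Lusztig equivalence \cite{KL}, which in type A holds for every $e$, our block of $\Sc_d$ is a truncation of $\cO^J_{K,-}$ with $W_J\cong\Si_N$ and $W_K\cong\prod_r\Si_{n_r}$. Weyl modules correspond to standard modules. This gives (1).

To find the weights, write $(\mu_1-1,\dots,\mu_N-N)=\sigma(\mathbf a+e\mathbf k)$, where $\sigma\in\Si_N$, $\mathbf k\in\Z^N$ and $\mathbf a=(0^{n_0},\dots,(e-1)^{n_{e-1}})$. The double coset of $\mu$ is represented by the translation by $\mathbf k$. This lies in the extended affine Weyl group, but the sum of the entries of $\mathbf k$ is constant on the block, so we may return to $W$ by one fixed rotation of the Dynkin diagram. Now $\La_\mu+\hat\rho$ is obtained by applying an element of the inverse double coset to a positive multiple of the fundamental weight fixed by $\Si_N$. Its finite part is therefore $c\,\mathbf k$, with $c\ne0$ independent of $\mu$, up to permuting the coordinates within each $I_r$. The sum of the entries of $\mathbf k$ in $I_r$ is $|\mu^{(r)}|$ plus a constant, and (2) follows.
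\end{proof}

\section{Weyl modules corresponding to highest partitions}

Fix an $e$-core $\rho$. Let $\Col_k$ be the set of partitions of core $\rho$ and weight $k$ whose leading component is empty and whose other components have at most one column. Each $\ka\in\Col_k$ is obtained from $\rho$ by moving, once each and in decreasing order, the beads in a $k$-element set $D(\ka)\subseteq B(\rho)$. Let $s(\ka)$ be the spin of this sequence, and define
\[
Y_k=\sum_{\ka\in\Col_k}(-v)^{s(\ka)-k}\ket\ka.
\]
Fix $w\ge0$ and put $\la=\rho+(we)$.

\begin{Lemma}\label{LCoeff}
Let $0\le k\le w$. The coefficient of $\ket\mu$ in $V_{w-k}Y_k$ is zero unless $\mu$ is admissible, in which case it is
\[
\sum_{\substack{S\subseteq\{1,\dots,m\}\\ |S|=k(\mu)-k}}(-v)^{\,i(\mu)+\sum_{r\in S}(2a_r+1)}.
\]
\end{Lemma}

\begin{proof}
Adding a horizontal strip to the empty partition gives a row, and adding one to a column gives a hook. So only admissible $\mu$ occur. A nonempty hook arises in this way from exactly two columns, namely its first column with or without the last node. Hence the partitions $\ka$ that contribute are those with
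\[
D(\ka)=M^-\setminus\{h_r\mid r\in S\},\qquad |S|=k(\mu)-k.
\]
The contribution of $\ka$ is $(-v)^{\sigma-k}$, where $\sigma$ is the spin in Lemma~\ref{LSpin} for $D=D(\ka)$. For $S=\emptyset$ we have $\sigma-|D|=i(\mu)$. Removing $h_r$ from $D$ raises $\sigma$ by $2a_r$ and lowers $|D|$ by one.
\end{proof}

\begin{Corollary}\label{CSum}
We have $\ket\la=\sum_{k=0}^wv^kV_{w-k}Y_k$.
\end{Corollary}

\begin{proof}
For admissible $\mu$, the coefficient of $\ket\mu$ on the right is
\[
v^{k(\mu)}(-v)^{i(\mu)}\prod_{r=1}^m(1-v^{2a_r}).
\]
If $m\ge1$, the smallest of $h_1,\dots,h_m$ has $a_r=0$, and the product vanishes. If $m=0$, then $\mu=\la$ and $k(\mu)=i(\mu)=0$.
\end{proof}

Let $\tau_k\in\Col_k$ be the partition for which $D(\tau_k)$ consists of the $k$ largest non-leading beads of $\rho$. Put $\nu_k=\tau_k+((w-k)e)$. The largest bead of $\tau_k$ is either $t$ or a bead that has already moved, so $\nu_k$ is admissible and $k(\nu_k)=k$.

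\begin{Lemma}\label{LLeading}
The vector $V_{w-k}Y_k$ lies in $\ket{\nu_k}+\sum_\mu v\Z[v]\ket\mu$.
\end{Lemma}

\begin{proof}
Let $\ka\in\Col_k$. Each $x\in D(\ka)$ is less than $t$, so the move at $x$ passes a bead of the leading runner. Thus $s(\ka)\ge k$. Equality means that for each $x\in D(\ka)$, all non-leading beads of $\rho$ strictly between $x$ and $x+e$ belong to $D(\ka)$. Since $D(\ka)$ meets each runner in its largest beads, this holds if and only if $\ka=\tau_k$.

Now consider an increasing sequence of moves of spin zero starting from $\tau_k$, with first move at $x$. There is no bead in $\{x+1,\dots,x+e\}$, so $x\ge t$. All beads of $\tau_k$ are less than $t+e$, so $x$ is the largest bead. Every later move must use the same bead, and the result is $\nu_k$.
\end{proof}

For $\la=(d)$ the ungraded form of the next theorem is classical, and the expression for $G(\tau_k)$ corresponds to a resolution constructed in \cite{BNS}.

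\begin{Theorem}\label{TFactors}
For $0\le k\le w$ we have $G(\nu_k)=V_{w-k}Y_k$. The graded composition factors of $\De(\la)$ are $L(\nu_k)\langle k\rangle$ for $0\le k\le w$, each occurring once.
\end{Theorem}

\begin{proof}
The second statement follows from the first by Corollary~\ref{CSum} and \eqref{EDec}. By Lemma~\ref{LLeading}, the first holds as soon as $Y_k$ is bar-invariant. We prove this by induction on $|\rho|$. Note that Corollary~\ref{CSum}, taken for all $w$, determines the $Y_k$ recursively.

Case 1: $\rho=\emptyset$. Here $Y_0=\ket\emptyset$ is bar-invariant. Suppose that $Y_k$ is bar-invariant for $k<w$, so that $V_{w-k}Y_k=G(\nu_k)$ for these $k$. At $v=1$, the recursion shows that $Y_w$ is the part of degree $we$ in
\[
\prod_l\frac{1-x_l^e}{1-x_l}.
\]
This is the character of a truncated symmetric power, which is a simple module $L(\tau)$ \cite[\S4.3]{Do}. By parity there is no cancellation on putting $v=1$ in \eqref{EG}. So $G(\tau)$ involves exactly the partitions in $\Col_w$.

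Corollary~\ref{CSum} at $v=1$ now shows that $\De(\la)$ has the distinct composition factors $L(\nu_0),\dots,L(\nu_{w-1}),L(\tau)$. Let $d_0,\dots,d_w$ be their degrees. Comparing \eqref{EDec} with Corollary~\ref{CSum} gives
\[
\sum_{k<w}(v^{d_k}-v^k)V_{w-k}Y_k=v^wY_w-v^{d_w}G(\tau).
\]
Suppose that $k<w$ is minimal with $d_k\ne k$. Since $k(\nu_k)=k$, Lemma~\ref{LCoeff} shows that $\ket{\nu_k}$ does not occur in $V_{w-l}Y_l$ for $k<l\le w$. It therefore occurs on the left but not on the right, a contradiction. Hence $v^wY_w=v^{d_w}G(\tau)$, and Lemma~\ref{LLeading} gives $Y_w=G(\tau)$.

Case 2: $\rho\ne\emptyset$. Choose a residue $i$ such that $\rho$ has $c>0$ removable $i$-nodes, and remove them all to get a core $\bar\rho$. On the abacus, $\rho$ is obtained from $\bar\rho$ by adding $1$ to the $c$ largest beads of some runner $r$, and these exceed all beads of $\bar\rho$ on runner $r+1$. In particular, runner $r+1$ is not leading for $\bar\rho$. Whether or not runner $r$ is leading, it follows that $\bar\rho+(we)$ has exactly $c$ addable $i$-nodes and no removable one, and that adding them gives $\rho+(we)$. Thus
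\[
f_i^{(c)}\ket{\bar\rho+(we)}=\ket{\rho+(we)}\qquad\text{for all } w\ge0.
\]
As $f_i^{(c)}$ commutes with the $V_l$, the recursion shows that it takes the vectors $Y_k$ for $\bar\rho$ to those for $\rho$. It also preserves bar-invariance.
\end{proof}

\section{Extensions into $\De(\la)$}

We keep $\la=\rho+(we)$ and fix a partition $\mu$ of $d=|\la|$. Put
\[
P_\mu(z,v)=\sum_{i,j}\dim\Ext^i(\De(\mu),\De(\la))_j\,z^iv^j.
\]
Let $Q_\mu(z,v)$ be the right side of the formula in the Main Theorem if $\mu$ is admissible, and zero otherwise. The Main Theorem then reads as follows.

\begin{Theorem}\label{TMain}
We have $P_\mu(z,v)=Q_\mu(z,v)$.
\end{Theorem}

We begin with one inequality.

\begin{Lemma}\label{LUpper}
Each coefficient of $P_\mu$ is at most the corresponding coefficient of $Q_\mu$. Moreover $P_\mu(-1,v)=Q_\mu(-1,v)$.
\end{Lemma}

\begin{proof}
By \eqref{ELinear}, \eqref{EG}, Lemma~\ref{LCoeff} and Theorem~\ref{TFactors},
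\[
\sum_{k=0}^w\sum_{i,j}\dim\Ext^i(\De(\mu),L(\nu_k)\langle k\rangle)_j\,z^iv^j=Q_\mu(z,v).
\]
Indeed, a subset $S$ contributes in the degrees $i=i(\mu)+\sum_{r\in S}(2a_r+1)$ and $j=k(\mu)-|S|-i$. Both claims now follow from the long exact sequences given by a graded composition series of $\De(\la)$.
\end{proof}

From now on suppose that $\mu$ is admissible. Let $\Omega$ be the set of the $m$ non-leading runners on which $\mu$ has a nonempty component. For $\ga\in\C^\Omega$, set $\ga_r=0$ when $r\notin\Omega$, and regard $\ga$ as the level zero weight
\[
\sum_r\ga_r\sum_{x\in I_r}\epsilon_x.
\]
This is a character of $\mathfrak l$. Consider the Chevalley--Eilenberg complex
\[
C^k(\ga)=\Hom_{\mathfrak l}\Bigl(V(\La_\la+\ga)\otimes\textstyle\bigwedge^k\mathfrak n,\ M(\La_\mu+\ga)\Bigr).
\]
By \cite{RW}, it computes extensions in the parabolic category:
\begin{equation}\label{ERW}
H^k(C(\ga))\cong\Ext^k_{\cO^{\mathfrak p}}\bigl(M(\La_\la+\ga),M(\La_\mu+\ga)\bigr).
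\end{equation}
As an $\mathfrak l$-module, $M(\La_\mu+\ga)$ is $U(\mathfrak n^-)\otimes V(\La_\mu)\otimes\C_\ga$. So the spaces $C^k(\ga)$ do not depend on $\ga$, and the differential is polynomial in $\ga$. The total dimension is finite, because an element of the root lattice is a sum of positive roots in only finitely many ways. Thus the $C(\ga)$ are the fibres of a bounded complex $C$ of free $\C[\ga_r\mid r\in\Omega]$-modules of finite rank.

\begin{Lemma}\label{LExact}
If $\ga\ne0$ and $|\ga_r|<1/2$ for all $r$, then $C(\ga)$ is exact.
\end{Lemma}

\begin{proof}
Suppose not. By \eqref{ERW}, the weights $\La_\la+\ga$ and $\La_\mu+\ga$ lie in the same linkage class of category $\cO$. The level is not critical, so by \cite{DGK} their difference is an integer combination of real roots whose coroots pair integrally with $\La_\la+\ga$. Let $x\in I_r$ and $y\in I_s$. The root $\epsilon_x-\epsilon_y+l\delta$ has this property if and only if $\ga_r-\ga_s\in\Z$, that is, if and only if $\ga_r=\ga_s$.

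Choose $s$ with $\ga_s\ne0$, and let $\Omega'=\{r\mid\ga_r=\ga_s\}$, a nonempty subset of $\Omega$. The function $\beta\mapsto\sum_{r\in\Omega'}\beta[r]$ vanishes on all the roots just described, and hence on $\La_\mu-\La_\la$. But $\la^{(r)}$ is empty for $r\in\Omega$. So by Proposition~\ref{PDual}(2) its value there is $c\sum_{r\in\Omega'}|\mu^{(r)}|\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TMain}]
By Lemma~\ref{LUpper} we may assume that $\mu$ is admissible, and it is enough to show that $P_\mu(1,1)=2^m$.

The support of the cohomology of $C$ is the Zariski closed set of those $\ga$ for which $C(\ga)$ is not exact. By Lemma~\ref{LExact} it contains no nonzero point near the origin. So after localizing at the origin, $C$ has cohomology of finite length. By \eqref{ERW} and Proposition~\ref{PDual}(1),
\[
c_k:=\dim H^k(C(0))=\dim E^k(\mu,\la),
\]
and therefore $\sum_kc_kv^k=P_\mu(v,v)$. Since
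\[
Q_\mu(v,v)=v^{k(\mu)}(1+v^{-1})^m,
\]
Lemma~\ref{LUpper} gives $c_{k(\mu)-s}\le\binom ms$ for all $s$. The same lemma gives
\[
P_\mu(-1,v)=\pm v^{k(\mu)-i(\mu)}\prod_{r=1}^m(1-v^{-2a_r-2})\ne0,
\]
so the $c_k$ are not all zero. By Lemma~\ref{LKoszul}, $\sum_kc_k=2^m$.
\end{proof}

\section{Examples}

In degree zero, Theorem~\ref{TMain} and Lemma~\ref{LLeading} say that $\Hom(\De(\mu),\De(\la))$ is nonzero exactly when $\mu=\nu_k$ for some $k$. It is then one-dimensional, of degree $k$. For the hooks that we cover, this recovers the characteristic zero classification in \cite[Section 6]{Lo}. We now look at higher degrees when $\la=(d)$.

\subsection{The trivial module}
Write $d=d_0+we$ with $0\le d_0<e$, so that $\rho=(d_0)$ and $B(\rho)=\{d_0-1,-2,-3,\dots\}$. For admissible $\mu$ and $r,s\ge1$ we have $h_r\le-2<p_s$. Ordering the $h_r$ so that $h_1<\dots<h_m$, we get $a_r=r-1$. Define
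\begin{equation}\label{ETriv}
\Pi_\mu(z)=z^{i(\mu)}(1+z)(1+z^3)\cdots(1+z^{2m-1})
\end{equation}
if $\mu$ is admissible for $\la=(d)$, and $\Pi_\mu(z)=0$ otherwise.

\begin{Corollary}\label{CTriv}
For every partition $\mu$ of $d$,
\[
\sum_i\dim\Ext^i_{\Sc_d}(\De(\mu),\De((d)))\,z^i=\Pi_\mu(z).
\]
\end{Corollary}

For instance, let $\mu=(e\ka_1,\dots,e\ka_l)$ have $l\le e$ nonzero parts. Then $m=l-1$ and $i(\mu)=2\sum_s(s-1)\ka_s-(l-1)^2$. For $e=3$ and $\mu=(3,3,3)$, the groups are one-dimensional in degrees $2,3,5,6$ and zero in all other degrees.

\subsection{The Dunkl--de Rham complex}
Let $c$ be a positive rational number with denominator $e\ge3$. The Dunkl operators
\[
D_a=\frac{\partial}{\partial x_a}-c\sum_{b\ne a}\frac{1-(a,b)}{x_a-x_b}\qquad(1\le a\le d)
\]
commute. So $\sum_aD_a\otimes dx_a$ is an $\Si_d$-equivariant differential on polynomial differential forms on $\C^d$, see \cite{DJO}.

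\begin{Corollary}\label{CDunkl}
The multiplicity of the irreducible $\C\Si_d$-module labelled by $\mu$ in the $i$th cohomology of this complex is the coefficient of $z^i$ in $\Pi_\mu(z)$.
\end{Corollary}

\begin{proof}
For a module $X$ in category $\cO$ of the rational Cherednik algebra, form the Koszul complex of $D_1,\dots,D_d$ on $X$. The $\mu$-multiplicity spaces of its cohomology form a $\delta$-functor in $X$. In degree zero this is the functor of homomorphisms from the standard module labelled by $\mu$. In positive degrees it vanishes on costandard modules, which are cofree over $\C[D_1,\dots,D_d]$, and hence on injective modules. So it computes extensions from that standard module.

The polynomial representation is the standard module labelled by $(d)$. By \cite[Theorem 6.11]{R}, category $\cO$ is equivalent to the category of $\Sc_d$-modules, with standard modules going to the Weyl modules with the same labels. Now apply Corollary~\ref{CTriv}.
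\end{proof}

\subsection{Symmetric groups}
Finally, let $F$ be an algebraically closed field of characteristic $p$, and take $e=p$. In this subsection all modules are for the classical Schur algebras over $F$, regarded as strict polynomial functors \cite{FS}.

\begin{Theorem}\label{TCharp}
Let $\la=\rho+(wp)$ for a $p$-core $\rho$. Then $\dim\Ext^i(\De(\mu),\De(\la))$ is at least the coefficient of $z^i$ in $Q_\mu(z,1)$. If $\la=(d)$ and $d<p^2$, equality holds for all $\mu$ and $i$.
\end{Theorem}

Let $I$ be the identity functor and $I^{(1)}$ its Frobenius twist. Let $T^l$ be the part of degree $l$ in the symmetric algebra modulo the ideal generated by $p$th powers of vectors. Let $\varepsilon(\ka)=(-1)^s$, where $s$ is the spin of any sequence of moves leading from the core of $\ka$ to $\ka$. We say that a module $X$ \emph{has parity} $\eta=\pm1$ if $\Ext^i(\De(\ka),X)\ne0$ implies $(-1)^i=\eta\,\varepsilon(\ka)$. The Euler characteristic of $\Ext^*(\De(\ka),X)$ is the coefficient of $s_\ka$ in $\ch X$. If $X$ has a parity, the total dimension is the absolute value of that coefficient.

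\begin{Lemma}\label{LTwist}
If $X$ has parity $\eta$, then so does $X\otimes I^{(1)}$.
\end{Lemma}

\begin{proof}
In the bounded derived category, $X$ is an iterated extension of objects $\nabla(\ka)[-i]$ with $\Ext^i(\De(\ka),X)\ne0$. So we may take $X=\nabla(\ka)$. The sum-diagonal adjunction and the filtration of a Weyl functor of a direct sum \cite{ABW} give
\[
\Ext^*(\De(\mu),\nabla(\ka)\otimes I^{(1)})\cong\Ext^*(\De(\mu/\ka),I^{(1)}),
\]
where $\De(\mu/\ka)$ is the skew Weyl module. Suppose that this is nonzero.

By Steinberg's tensor product theorem, tensoring with $I^{(1)}$ preserves $p$-cores. So $\mu$ and $\ka$ have the same core, and the $p$ nodes of $\mu/\ka$ have distinct residues. A tensor product of two functors of positive degree has no extensions with $I^{(1)}$ \cite[Theorem 2.13]{FS}, so $\mu/\ka$ is connected. It is therefore a rim hook $\theta$.

If $\theta$ has more than one row, there is an exact sequence \cite{AB}
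\[
0\to\De(\theta')\to\De(\theta_1)\otimes\De(\theta_2)\to\De(\theta)\to0.
\]
Here $\theta_1$ is the top row, $\theta_2$ is the rest, and $\theta'$ is obtained by merging the top two rows. Hence $\Ext^i(\De(\theta),I^{(1)})\cong\Ext^{i-1}(\De(\theta'),I^{(1)})$. As $\De((p))$ is projective, the extension group is concentrated in the degree one less than the number of rows of $\theta$. This is the spin of the move from $\ka$ to $\mu$.
\end{proof}

The next lemma is in the spirit of the resolutions in \cite{BNS}.

\begin{Lemma}\label{LTrunc}
The total dimension of $\Ext^*(\De(\ka),T^l)$ is at most one.
\end{Lemma}

\begin{proof}
For a partition $\ka$ with at most $p-1$ columns, consider the nonnegative integers $\ka'_s+p-1-s$, $1\le s\le p-1$. Call $\ka$ \emph{good} if they are distinct modulo $p$. The module $T^l$ is simple. Its highest weight has at most $p-1$ columns, all rows but the last have length $p-1$, and it is good. By dominance and linkage, the groups vanish unless $\ka$ is good.

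We use induction on $l$, and for fixed $l$ downward induction in the dominance order. The case $l=0$ is clear. Let $\ka\ne\emptyset$ be good. List its integers as $x_1,\dots,x_{p-1}$, so that $x_s\equiv x_1+s-1$ modulo $p$. If $x_1>0$, let $s=1$. Otherwise let $s$ be minimal with $x_s\ne s-1$, so that $s>1$ and $x_s-1>x_{s-1}$. In both cases, lowering $x_s$ by one removes a node from $\ka$. Call the result $\ka^-$.

Let $X$ be the summand of $\De(\ka^-)\otimes I$ in the block of $\ka$. Since the truncated symmetric algebra takes direct sums to tensor products, $\Ext^*(X,T^l)$ is a summand of
\[
\Ext^*(\De(\ka^-)\otimes I,T^l)\cong\Ext^*(\De(\ka^-),T^{l-1}).
\]
If $s=1$, then $\ka$ is the only good label in a Weyl filtration of $X$, and we are done by induction on $l$. If $s>1$, then $\ka^-$ is not good, so $\Ext^*(X,T^l)=0$. There are now two good labels, namely $\ka$ and the partition $\ka^+\rhd\ka$ obtained from $\ka^-$ by raising $x_{s-1}$ by one. So the total dimensions for $\ka$ and $\ka^+$ are equal.
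\end{proof}

\begin{proof}[Proof of Theorem~\ref{TCharp}]
Let $\zeta$ be a primitive $p$th root of unity. The $q$-Schur algebra with $q=\zeta$ and its Weyl modules have forms over the localization of $\Z[\zeta]$ at $1-\zeta$. They reduce to the classical Schur algebra and its Weyl modules. The inequality follows from Theorem~\ref{TMain} by the universal coefficient theorem.

Now let $\la=(d)$, with $d=d_0+wp$ and $d_0,w<p$. It is enough to show that the total dimension of $\Ext^*(\De(\mu),\De(\la))$ is at most $Q_\mu(1,1)$. Filter the symmetric algebra by the powers of the ideal generated by $p$th powers of vectors, and dualize. This gives a filtration of $\De((d))$ with factors
\[
X_k=T^{d_0+kp}\otimes\De((w-k))^{(1)}\qquad(0\le k\le w).
\]
Comparing characters with Corollary~\ref{CSum} for every $w$, we see that at $v=1$ the vector $Y_k$ is $\ch T^{d_0+kp}$, and $V_{w-k}Y_k$ is $\ch X_k$.

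The coefficient of $\ka\in\Col_k$ in $Y_k$ has sign $(-1)^k\varepsilon(\ka)$. So by Lemma~\ref{LTrunc}, $T^{d_0+kp}$ has parity $(-1)^k$. As $w-k<p$, the module $X_k$ is a summand of $T^{d_0+kp}\otimes(I^{(1)})^{\otimes(w-k)}$, and it has a parity by Lemma~\ref{LTwist}. By Lemma~\ref{LCoeff}, the total dimension of $\Ext^*(\De(\mu),X_k)$ is therefore $\binom{m}{k(\mu)-k}$ if $\mu$ is admissible, and zero otherwise. Summing over $k$ gives the bound.
\end{proof}

For odd $p$ and $i\le2p-4$, Kleshchev and Nakano \cite{KN} identify $\Ext^i(\De(\mu),\De((d)))$ with $H^i(\Si_d,(S^\mu)^*)$; see also \cite{He}. Here $(S^\mu)^*$ is the Specht module of \cite{J}.

\begin{Corollary}
Let $p$ be odd, let $\mu$ be a partition of $d$, and let $i\le2p-4$. Then $\dim H^i(\Si_d,(S^\mu)^*)$ is at least the coefficient of $z^i$ in the polynomial $\Pi_\mu(z)$ for $e=p$. If $d<p^2$, the two numbers are equal.
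\end{Corollary}

\end{document}
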